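\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\non}{\nonumber}
\newcommand{\DR}{\overline{\rm DR}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Tr}{{\rm Tr}\,}

\title{SUSY--QCD Corrections to the $\rho$ Parameter Beyond Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I extend the QCD corrections to the $\rho$ parameter in Supersymmetric theories
beyond two loops. After fixing the Lagrangian and recalling what is known, I
derive two results. For unbroken Supersymmetry, an all--order relation expresses
$\Delta\rho$ at $n$ loops through anomalous dimensions and the $(n-1)$--loop
K\"ahler potential. It gives the complete three--loop correction in the strong and
top Yukawa couplings; with the pole mass, the SUSY--QCD factor is
$1-\frac43\frac{\alpha_s}{\pi}-(\frac13+\frac{4\pi^2}{27}+\frac{2\pi^2}{9}\ln 2)
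(\frac{\alpha_s}{\pi})^2$. For arbitrary squark masses and mixing, I obtain in
closed form the gluonic corrections of order $\alpha_s^{n+1}n_f^n$ for every $n$,
where $n_f$ is the number of light quarks. The case $n=0$ reproduces the known
two--loop function, and the three--loop term is given in trilogarithms.
\end{abstract}

\section{The Lagrangian and the $\rho$ Parameter}

In the Minimal Supersymmetric Standard Model (MSSM), custodial symmetry is broken
mainly by the top quark and its scalar partners. The relevant Lagrangian is
\begin{equation}
{\cal L}={\cal L}_{\rm kin}+\Big[\int d^2\theta\; h_t\,U^c\,Q\cdot H_u+{\rm h.c.}\Big]
+{\cal L}_{\rm soft}\, .
\end{equation}
The first piece contains SUSY--QCD with six flavors and the kinetic terms of the
Higgs doublets $H_u$ and $H_d$. The last one collects all parameters with the
dimension of a mass [the higgsino mass included], and by unbroken Supersymmetry
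(SUSY) I mean ${\cal L}_{\rm soft}=0$. The other Yukawa couplings are neglected. As
usual for the leading corrections to $\rho$, the electroweak gauge bosons are
external fields. With $M_W$ and $M_Z$ their corrected masses at zero momentum,
\begin{equation}
\Delta\rho=1-\frac1\rho\, ,\qquad
\rho=\frac{g^2+g'^2}{g^2}\,\frac{M_W^2}{M_Z^2}\, ,\qquad
\frac{G_F}{\sqrt2}=\frac{g^2}{8M_W^2}\, .
\label{def}
\end{equation}

I write $a=\alpha_s/4\pi$ and $h=h_t^2/16\pi^2$. In the $\DR$ scheme these couplings
run according to
\begin{equation}
\beta_a=\frac{da}{d\ln\mu^2}=-3a^2+\cdots,\qquad
\beta_h=\frac{dh}{d\ln\mu^2}=h\,(\gamma_H+\gamma_m)\, ,
\end{equation}
where $\gamma_H$ is the anomalous dimension of $H_u$ and
$\gamma_m=\gamma_Q+\gamma_{U^c}$. From Ref.~\cite{FJJ}, with $\zeta_3=\zeta(3)$,
\begin{align}
\gamma_m&=3h-\tfrac{16}{3}a-13h^2-\tfrac{16}{9}a^2+\cdots, \label{gm}\\
\gamma_H&=3h\Big[1-3h+\tfrac{16}{3}a+(19+6\zeta_3)h^2+(24-48\zeta_3)ah
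-\big(\tfrac{160}{9}+\tfrac{16}{3}\zeta_3\big)a^2+\cdots\Big]. \label{gH}
\end{align}

When SUSY is broken, the top squarks mix with an angle $\theta$. The squark loops,
dressed with gluons, contribute
\begin{equation}
\Delta\rho_{\tilde q}=\frac{3G_F}{8\sqrt2\pi^2}\Big[
c_\theta^2\,{\cal F}(m_{\tilde t_1}^2,m_{\tilde b_L}^2)
+s_\theta^2\,{\cal F}(m_{\tilde t_2}^2,m_{\tilde b_L}^2)
-s_\theta^2c_\theta^2\,{\cal F}(m_{\tilde t_1}^2,m_{\tilde t_2}^2)\Big].
\label{mix}
\end{equation}
In terms of pole masses, ${\cal F}=F_0+\frac{2\alpha_s}{3\pi}F_1+\cdots$. With
$S=x+y$, $D=x-y$ and $\ell=\ln(x/y)$, the one-- and two--loop functions
\cite{BM,DGH} can be written as
\begin{equation}
F_0(x,y)=S-\frac{2xy}{D}\,\ell\, ,\qquad
F_1(x,y)=S-\frac{4xy}{D}\,\ell+\frac{S(S^2-3D^2)}{4D^2}\,\ell^2+D\Lambda_0\, ,
\label{F01}
\end{equation}
where $\Lambda_0=\Li_2(1-y/x)-\Li_2(1-x/y)$.

\section{New features and complications beyond two loops}

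The two--loop gluon and gluino corrections were computed in Ref.~\cite{DGH}. They
reach 30\% of the one--loop squark term, the largest relative effect on a standard
observable quoted in the survey of Ref.~\cite{talk}. Two--loop Yukawa corrections
were added later \cite{yuk}. In the Standard Model (SM), $\Delta\rho$ is known at
three loops \cite{SM3} and, for the QCD part, at four loops \cite{SM4}; see
Ref.~\cite{recent} for recent work. To my knowledge, no three--loop term involving
superpartners has been calculated. The following points arise when one tries to do so.

-- A direct calculation requires three--loop diagrams with Majorana gluinos, axial
currents and a regulator that respects SUSY. For unbroken SUSY, these can be avoided
by using the effective K\"ahler potential of the Higgs field. It is known that a
non--minimal K\"ahler potential shifts $\rho$ \cite{BCEN}. For a Higgs field coupled
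to a conformal sector, the shift was found to be proportional to its anomalous
dimension \cite{HKW}. This is the closest precedent for Section 3.1, where the
couplings are allowed to run. The Yukawa sector has also been studied in a
large--$N$ limit \cite{largeN}.

-- In the SUSY limit, only the logarithms in the K\"ahler metric affect $\rho$, so
the renormalisation group gains one loop order. The idea is familiar from the
low--energy theorem for the Higgs--gluon coupling \cite{LET} and from the extraction
of soft terms from wave--function renormalisation \cite{GR}.

-- Soft masses spoil this argument. One can still compute, for any squark spectrum,
the gauge--invariant terms with the highest power of $n_f$. For this I use the
distribution in the gluon virtuality \cite{chain}, a method which has been applied to
the top quark contribution in the SM \cite{chain,SV}. The distribution is needed here
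for scalar loops with two different masses.

\section{SUSY--QCD Corrections to the $\rho$ Parameter}

\subsection{Unbroken SUSY: a relation valid to all orders}

For ${\cal L}_{\rm soft}=0$, the vacuum values $X=H_u^\dagger H_u$ and
$v_d^2=H_d^\dagger H_d$ label flat directions. The top supermultiplet has the
running mass $m^2=h_t^2X$, and all other propagating fields are massless.

Integrating out the top multiplet gives a supersymmetric theory whose propagators
contain no mass. Loops in this theory are scaleless at zero momentum; at momentum $q$
they contribute to the transverse self--energies only terms of order $q^2$ times
logarithms. The masses in eq.~(\ref{def}) can therefore be read off from the
two--derivative Lagrangian of the Higgs fields. By SUSY and ${\rm SU(2)\times U(1)}$
invariance, this Lagrangian derives from a K\"ahler potential
$K(X)+H_d^\dagger H_d$ [$H_d$ is a free field]. Its $H_u$ part is
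\begin{equation}
K'(X)\,|\nabla_\mu H_u|^2+K''(X)\,|H_u^\dagger\nabla_\mu H_u|^2 .
\end{equation}
In the vacuum, the second term involves only the $Z$ boson, so that
\begin{equation}
M_W^2=\frac{g^2}{2}\,(XK'+v_d^2)\, ,\qquad
M_Z^2=\frac{g^2+g'^2}{2}\,(XK'+X^2K''+v_d^2)\, .
\end{equation}
By dimensional analysis, ${\cal Z}=K'$ depends only on $a$, $h$ and
$L=\ln(m^2/\mu^2)$. Eq.~(\ref{def}) then gives
\begin{equation}
\Delta\rho=-2\sqrt2\,G_FX^2K''=-\frac{2x_t}{h}\,\partial_L{\cal Z}\, ,\qquad
x_t=\frac{G_Fm^2}{8\sqrt2\pi^2}\, .
\label{dZ}
\end{equation}

At fixed bare quantities $K$ does not depend on $\mu$, while
$dX/d\ln\mu^2=-\gamma_HX$. It follows that $d{\cal Z}/d\ln\mu^2=\gamma_H{\cal Z}$ and
$dL/d\ln\mu^2=\gamma_m-1$. Solving for $\partial_L{\cal Z}$, one obtains
\begin{equation}
\boxed{\;\Delta\rho=\frac{2x_t}{h}\;
\frac{(\gamma_H-\beta_a\partial_a-\beta_h\partial_h)\,{\cal Z}}{1-\gamma_m}\;}
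\label{master}
\end{equation}
to all orders of perturbation theory. The operator in the numerator raises the loop
order by at least one. Hence $\Delta\rho$ at $n$ loops requires $\gamma_H$ at $n$
loops, and all other ingredients at no more than $n-1$ loops. No class of diagrams
has been left out. In particular, the singlet diagrams, in which the two $Z$ bosons
couple to different quark loops, are included.

At a fixed point one has $\gamma_m=-\gamma_H$, and for $v_d=0$ eq.~(\ref{master})
reduces to $\rho=1+\gamma_H$. This is the conformal behavior discussed in
Ref.~\cite{HKW}.

\subsection{Unbroken SUSY: the three--loop correction}

I now need $K$ at two loops. Consider chiral fields with squared masses $z_i$ and
cubic couplings $\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$. After minimal subtraction one has
\cite{GN,MK}
\begin{equation}
\delta K=\frac{1}{16\pi^2}\sum_i z_i\Big(1-\frac12\ln\frac{z_i}{\mu^2}\Big)
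+\frac{1}{6(16\pi^2)^2}\sum_{ijk}|Y^{ijk}|^2\,I(z_i,z_j,z_k)\, ,
\label{KWZ}
\end{equation}
where $I$ is the renormalised two--loop vacuum integral. For $z=m^2$, the values
required are \cite{MV}
\begin{equation}
I(z,z,0)=-z\,(L^2-4L+5)\, ,\qquad I(z,0,0)=\tfrac12I(z,z,0)-\tfrac{\pi^2}{6}\,z\, .
\end{equation}
There are six massive chiral fields. The neutral and charged Higgs vertices give the
two--loop term $3h_t^2[I(z,z,0)+I(z,0,0)]$, in units of $(16\pi^2)^{-2}$.

The gauge term [see Ref.~\cite{GN} for general gauge theories] can also be deduced
from eq.~(\ref{KWZ}). Add a massless color octet $\Sigma$ with superpotential
$\sqrt2g_s\,t^c\Sigma\,t$. The top multiplet becomes an $N=2$ hypermultiplet, and $m$
becomes the scalar of a background vector multiplet, whose K\"ahler potential has no
perturbative corrections beyond one loop \cite{N2}. The gauge term must thus cancel
the $\Sigma$ exchange, which is $2g_s^2\,\Tr(T^aT^a)\,I(z,z,0)$. It is therefore
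equal to $-8g_s^2I(z,z,0)$.

The constant in this term enters the three--loop result, so I check it in components.
An auxiliary component $f$ of $m$ splits the squared stop masses into $z_\pm=z\pm f$.
Up to ${\cal O}(f^4)$, the known two--loop potential \cite{DSZ} is then, in the same
units,
\begin{equation}
8g_s^2\Big\{\sum_\pm\big[z_\pm I(z_\pm,z_\pm,0)\mp fI(z_\pm,z,0)\big]-2zI(z,z,0)\Big\}
=8g_s^2f^2\,\frac{d}{dz}\,z\,\frac{d}{dz}\,I(z,z,0)\, .
\end{equation}
This equals $-f^2\partial_m\partial_{\bar m}K$, as it should.

Collecting the pieces and differentiating with respect to $X$,
\begin{align}
K/X&=1+3h(2-L)+\big(8ah-\tfrac92h^2\big)(L^2-4L+5)-\tfrac{\pi^2}{2}h^2,\\
{\cal Z}&=1+3h(1-L)+\big(8ah-\tfrac92h^2\big)(1-L)^2-\tfrac{\pi^2}{2}h^2 .
\end{align}
At two loops, eqs.~(\ref{dZ}) and (\ref{master}) can now be evaluated separately.
Both give $\Delta\rho=6x_t[1+(\frac{16}{3}a-3h)(1-L)]$, which tests $K$ against the
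two--loop $\gamma_H$. The leading term is twice the SM one, as expected \cite{BM}.

At three loops it is convenient to choose $L=1$, where
${\cal Z}=1-\frac{\pi^2}{2}h^2$. The numerator of eq.~(\ref{master}) becomes
\begin{equation}
\gamma_H-\tfrac32\pi^2h^3+\pi^2h^2\big(6h-\tfrac{16}{3}a\big)\, .
\end{equation}
Inserting eqs.~(\ref{gm}) and (\ref{gH}), the two--loop term drops out and
\begin{equation}
\boxed{\;\Delta\rho=6x_t\Big[1-\Big(\frac{176}{9}+\frac{16}{3}\zeta_3\Big)a^2
+\Big(24-\frac{16\pi^2}{9}-48\zeta_3\Big)ah
+\Big(6+\frac{3\pi^2}{2}+6\zeta_3\Big)h^2\Big]\;}
\label{three}
\end{equation}
up to four--loop terms. Here $m$, $a$ and $h$ are $\DR$ parameters at $\mu^2=m^2/e$.
This is the complete three--loop result in the strong and top Yukawa couplings, for
any ratio of the two vacuum values.

To compare with the SM, I keep only the strong corrections and introduce the pole
mass $M$ of the top multiplet. The two--loop relation for unbroken SUSY is given in
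Section V.B of Ref.~\cite{pole}. For one massive and five massless flavors at $L=1$,
it reads $M^2=m^2(1+\frac{16}{3}a+Pa^2)$ with
\begin{align}
P&=\tfrac{16}{9}\big(\tfrac{40}{3}\pi^2-16\pi^2\ln2+24\zeta_3-28\big)
+4\big(36-4\pi^2+8\pi^2\ln2-12\zeta_3\big)-\tfrac43\big(72+4\pi^2\big)\non\\
&=-\tfrac{16}{9}+\tfrac{64}{27}\pi^2+\tfrac{32}{9}\pi^2\ln2-\tfrac{16}{3}\zeta_3\, .
\end{align}
One also has $a=a(M)+3a(M)^2+\cdots$. The coefficient of $a(M)^2$ is then
$-\frac{176}{9}-\frac{16}{3}\zeta_3-P+\frac{256}{9}-16$, in which $\zeta_3$ cancels.
With $\alpha_s$ the six--flavor $\DR$ coupling at the scale $M$,
\begin{equation}
\boxed{\;\Delta\rho=\frac{3G_FM^2}{4\sqrt2\pi^2}\Big[1-\frac43\,\frac{\alpha_s}{\pi}
-\Big(\frac13+\frac{4\pi^2}{27}+\frac{2\pi^2}{9}\ln2\Big)
\Big(\frac{\alpha_s}{\pi}\Big)^2+{\cal O}(\alpha_s^3)\Big]\;}
\label{os}
\end{equation}

The ${\cal O}(\alpha_s)$ term is a special case of Ref.~\cite{DGH}. The gluonic
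corrections to the quark and squark loops,
$\mp\frac23(1+\frac{\pi^2}{3})\frac{\alpha_s}{\pi}$, cancel each other and leave the
gluino exchange. The ${\cal O}(\alpha_s^2)$ term is new. Numerically the two
coefficients are $-1.33$ and $-3.32$, against $-2.86$ and $-14.59$ in the SM
\cite{SM3}.

\subsection{Squarks with arbitrary masses: gluonic corrections to all orders}

I turn to broken SUSY and to the function ${\cal F}$ of eq.~(\ref{mix}). Among the
diagrams without gluinos, the terms of order $\alpha_s^{n+1}n_f^n$ come from one
gluon dressed with $n$ massless quark loops. [For $n=0$ there is also the quartic
squark vertex, which is cancelled by the mass and mixing counterterms \cite{DGH}.]

A self--energy at zero momentum is the second derivative of the vacuum energy with
respect to a constant gauge field. Gluons do not change the squark mass eigenstate,
so it is enough to treat two states. Let ${\cal M}^2={\rm diag}(x,y)$ and
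$W_\mu=\omega_\mu\tau_1$, with $\tau_1$ the Pauli matrix. In Euclidean space, with
$A=1/(p^2+x)$ and $B=1/(p^2+y)$, the propagator is
\begin{equation}
G=\frac{1}{(p+W)^2+{\cal M}^2}={\rm diag}(A,B)-2(p\cdot\omega)AB\,\tau_1
-\omega^2\,{\rm diag}(yA^2B,\,xAB^2)+\cdots
\label{G}
\end{equation}
where the last term has been averaged over the direction of $\omega$ in four
dimensions. I use $\int_p=\int d^dp/\pi^2$ and measure the energy density in units of
$3/16\pi^2$. Its $\omega^2$ term is then $\frac12\omega^2{\cal F}(x,y)$. At one loop,
$\int_p\Tr\ln G^{-1}$ indeed gives $2\int_p(A+B-\frac4dp^2AB)=F_0$.

Let $k$ be the gluon momentum and $s=k^2$, and let primes denote the argument
$p'=p+k$. The two--loop energy is
\begin{equation}
\frac43\,a\int_0^\infty\!ds\int_p\Big[d\,\Tr G-\frac12\Tr(V_\mu GV_\mu G')\Big],
\qquad V=p+p'+2W .
\end{equation}
From $V^2=2G^{-1}+2G'^{-1}-s-4{\cal M}^2$ one finds
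\begin{equation}
\Tr(V_\mu GV_\mu G')=2\Tr(G+G')-\tfrac12\Tr\big[(s+4{\cal M}^2)\{G,G'\}\big]
+2\Tr\big([W_\mu,G][W_\mu,G']\big).
\end{equation}
The terms with a single propagator are independent of $s$ and cancel against the same
terms in the mass counterterm. The remaining shift of the pole mass is
$\frac43a\int ds\,\eta_x$, where $\eta_x$ is the angular average of $(s+4x)A'$ at
$p^2=-x$:
\begin{equation}
\eta_x=\frac{s+4x}{2x}\Big(\sqrt{1+4x/s}-1\Big).
\end{equation}
In terms of pole masses one therefore has
\begin{equation}
{\cal F}=F_0+\frac43\,a\int_0^\infty\!ds\;w(s)\, ,\qquad
w=w_b-\eta_x\,\partial_xF_0-\eta_y\,\partial_yF_0\, ,
\label{w}
\end{equation}
and eq.~(\ref{G}) gives the convergent integral
\begin{equation}
w_b=\int_p\Big\{\big[4D^2+2(s+2S)\,p\cdot p'\big]ABA'B'
-2y(s+4x)A^2BA'-2x(s+4y)AB^2B'\Big\}.
\end{equation}

This reduces to the finite part of $\int_pAB'$, namely
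$b_{xy}=-\int_0^1d\xi\,\ln[\xi x+(1-\xi)y+\xi(1-\xi)s]$. One needs only
$AB=(B-A)/D$, $2p\cdot p'=p^2+p'^2-s$ and $(s+4x)\int_pA^2A'=2-\ln x-b_{xx}$. The
result is
\begin{align}
w_b={}&\frac{1}{D^2}\Big\{2\big(s^2+2Ss-2D^2\big)b_{xy}
-\big(s^2+4xs+6yD\big)b_{xx}-\big(s^2+4ys-6xD\big)b_{yy}\Big\}\non\\
&-4+\frac{2(x\ln y-y\ln x)}{D}\, .
\label{wb}
\end{align}
At large $s$, one has $w_b=4-2S\ell/D+3F_0/s+\cdots$ and $\eta_x=1+3x/s+\cdots$. Since
$(\partial_x+\partial_y)F_0=4-2S\ell/D$ and $(x\partial_x+y\partial_y)F_0=F_0$, it
follows that $w={\cal O}(s^{-2}\ln s)$. The terms which cancel are insertions of
local operators, and the on--shell subtraction removes them in any dimension. This
justifies setting $d=4$ under the $s$ integral. At small $s$, $w={\cal O}(s^{-1/2})$.

By gauge invariance, the longitudinal part of the gluon propagator does not
contribute. The quark loops thus replace $a$ under the integral in eq.~(\ref{w}) by
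$a/[1-\frac23n_fa\ln(se^{-5/3}/\mu^2)]$, where $a$ is now the $\overline{\rm MS}$
coupling \cite{chain}. Consequently
\begin{equation}
{\cal F}=F_0+\frac43\,a\sum_{n\geq0}\Big(-\frac23n_fa\Big)^n
\frac{d^n}{du^n}\Big[\big(e^{5/3}\mu^2\big)^u\,\hat w(u)\Big]_{u=0},\qquad
\hat w(u)=\int_0^\infty\!ds\,s^{-u}w(s)\, .
\label{series}
\end{equation}

The last integral converges for $-1<{\rm Re}\,u<\frac12$. It can be done term by
term, by splitting the range of $s$ and continuing each part in $u$; pure powers of
$s$ then give zero. The counterterm yields
$\int ds\,s^{-u}\eta_x=6x^{1-u}\,\Gamma(u)\Gamma(1-2u)/\Gamma(3-u)$. For $b_{xy}$ I use
its spectral density $\sqrt\lambda/t$, where $\lambda=t^2-2St+D^2$ and
$t>(\sqrt x+\sqrt y)^2$. Define $J_n=\int dt\,t^{n-u}/\sqrt\lambda$ over this range.
Integration by parts gives
\begin{align}
\int_0^\infty\!ds\,s^{n-u}\,b_{xy}&=\frac{(-1)^n\pi}{\sin\pi u}
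\int dt\,t^{n-1-u}\sqrt\lambda
=\frac{(-1)^n\pi}{\sin\pi u}\;\frac{D^2J_{n-1}-SJ_n}{n+1-u}\, ,\label{mel}\\
(n+1-u)J_{n+1}&=(2n+1-2u)\,SJ_n-(n-u)\,D^2J_{n-1}\, .\label{rec}
\end{align}
Only $J_0$ and $J_{-1}$ are independent. I choose units in which $xy=1$ and write
\begin{equation}
J_0=\frac{\kappa\,\phi}{u}\, ,\qquad DJ_{-1}=\frac{\kappa\,\psi}{2}\, ,\qquad
\kappa=\frac{\Gamma(1+u)^2}{\Gamma(1+2u)}\, .
\end{equation}
The substitution $t=x/(1-\xi)+y/\xi$ shows that
$\phi=x^{-u}\,{}_2F_1(u,u;2u;1-y/x)$. In particular, $J_0=\kappa x^{-u}/u$ for
$b_{xx}$, and similarly for $b_{yy}$. The substitution $t=S+r+1/r$, for which
$|dt|/\sqrt\lambda=dr/r$ and $\partial_\ell t=D/2$, gives together with
eq.~(\ref{rec})
\begin{equation}
\partial_\ell\phi=-\frac{u^2}{4}\psi\, ,\qquad
\partial_\ell\psi=\phi-u\,\psi\coth\frac\ell2\, ,\qquad
\phi|_{\ell=0}=1\, ,\quad\psi|_{\ell=0}=0\, .
\label{ode}
\end{equation}

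Applying eqs.~(\ref{mel}) and (\ref{rec}) to eq.~(\ref{wb}), I obtain
\begin{equation}
\boxed{\;\hat w(u)=\frac{\pi\kappa}{\sin\pi u}\,\frac{6\,q(u)}{(1-u)(2-u)(3-u)D^2}
-\frac{6\,\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)}
\big(x^{1-u}\partial_x+y^{1-u}\partial_y\big)F_0\;}
\label{borel}
\end{equation}
with
\begin{align}
q(u)={}&(1-2u)\,S(S^2+3D^2)\,\frac{\phi-\cosh(u\ell/2)}{u}+(3+u)\,SD^2\phi
+\frac D2\big[uS^2-(2-u)^2D^2\big]\psi\non\\
&+D\big[(7-7u+u^2)D^2-(3+u+u^2)S^2\big]\frac{\sinh(u\ell/2)}{u}\, .
\end{align}
Eqs.~(\ref{mix}), (\ref{series}) and (\ref{borel}) determine the corrections of order
$\alpha_s^{n+1}n_f^n$ for all $n$, all squark masses and any stop mixing angle.

\subsection{Squarks with arbitrary masses: the three--loop term}

To expand in $u$, I introduce $\Lambda_1=\int_0^\ell d\ell\,\Lambda_0$ and
$\Lambda_2=\int_0^\ell d\ell\,\Lambda_0\coth(\ell/2)$, and note that
$\Lambda_0=\int_0^\ell d\ell\,\ell\coth(\ell/2)$. Differentiation shows that
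\begin{align}
\Lambda_1&=-4\big[\Li_3(1-y/x)+\Li_3(1-x/y)\big]-\ell\Lambda_0\, ,\non\\
\Lambda_2&=2\big[\Li_3(1-y/x)-\Li_3(1-x/y)\big]-\tfrac16\ell^3 .
\end{align}
Iterating eq.~(\ref{ode}) gives
\begin{equation}
\phi=1-\tfrac18u^2\ell^2+\tfrac14u^3\Lambda_1+\cdots,\qquad
\psi=\ell-u\Lambda_0+u^2\big(\Lambda_2-\tfrac{1}{24}\ell^3\big)+\cdots,
\end{equation}
so that $q=3D^2F_0+uq_1+u^2q_2+\cdots$ with
\begin{align}
q_1={}&SD^2-\tfrac32D^3\ell-\tfrac14S(S^2+3D^2)\ell^2+2D^3\Lambda_0\, ,\non\\
q_2={}&\tfrac14S(S^2+3D^2)(2\ell^2+\Lambda_1)-\tfrac12S^2D\ell-\tfrac38SD^2\ell^2
+\tfrac{1}{48}D(11D^2-3S^2)\ell^3\non\\
&-\tfrac12D(S^2+4D^2)\Lambda_0-2D^3\Lambda_2\, .
\end{align}
Through ${\cal O}(u)$, eq.~(\ref{borel}) reads
\begin{equation}
\hat w=\Big(1+\frac{11u}{6}+\frac{85u^2}{36}\Big)\frac{q}{uD^2}
-\frac3u\Big[1+\frac{3u}{2}+\Big(\frac74+\frac{\pi^2}{3}\Big)u^2\Big]
\Big(F_0\cosh\frac{u\ell}{2}-\tilde F\sinh\frac{u\ell}{2}\Big),
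\end{equation}
where $\tilde F=(x\partial_x-y\partial_y)F_0=D-4xy/D+2xyS\ell/D^2$. The pole cancels,
and the finite part is
\begin{equation}
\hat w(0)=F_0+q_1/D^2+\tfrac32\ell\tilde F=2F_1\, .
\end{equation}
The two--loop function of Ref.~\cite{DGH} is thus recovered with its full mass
dependence, which is a stringent check of eq.~(\ref{borel}). The next order gives the
three--loop term,
\begin{equation}
{\cal F}=F_0+\frac23\,\frac{\alpha_s}{\pi}F_1
-\frac{n_f}{18}\Big(\frac{\alpha_s}{\pi}\Big)^2
\Big[F_2+2F_1\ln\frac{\mu^2}{\sqrt{xy}}\Big]+\cdots,
\end{equation}
where $F_2=\hat w'(0)+\frac{10}{3}F_1$ is
\begin{equation}
\boxed{\;\begin{aligned}
F_2={}&7F_1-\pi^2F_0-D(\ell+2\Lambda_2)
+\frac{S^2+4D^2}{4D^2}\big(S\ell^2-2D\Lambda_0\big)\\
&+\frac{3S^2+D^2}{24D}\,\ell^3+\frac{S(S^2+3D^2)}{4D^2}\,\Lambda_1
\end{aligned}\;}
\label{F2}
\end{equation}
This expression is homogeneous in $x$ and $y$ and holds in any units. It is symmetric
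in its arguments and vanishes at $x=y$.

Two limits are of interest. For $y\ll x$, one has
$\Lambda_0\to\frac12\ell^2+\frac{\pi^2}{3}$,
$\Lambda_1\to\frac16\ell^3+\frac{\pi^2}{3}\ell-4\zeta_3$ and
$\Lambda_2\to\Lambda_1+6\zeta_3$. All logarithms of the light mass cancel, and at
$\mu^2=x$
\begin{equation}
\frac{\cal F}{F_0}=1+\frac23\Big(1+\frac{\pi^2}{3}\Big)\frac{\alpha_s}{\pi}
-\frac{n_f}{18}\Big(7+\frac{\pi^2}{2}-8\zeta_3\Big)\Big(\frac{\alpha_s}{\pi}\Big)^2
+\cdots
\end{equation}
For a small relative splitting, which is the typical case for a heavy doublet, one
solves eq.~(\ref{ode}) as a power series in $\ell$. This gives
\begin{equation}
\frac{\hat w(u)}{F_0}\to\frac{3\pi\kappa}{2\sin\pi u}\,
\frac{6+31u+21u^2+2u^3}{(1+2u)(3+2u)}-\frac{6\,\Gamma(u)\Gamma(2-2u)}{\Gamma(3-u)}\, ,
\label{deg}
\end{equation}
and, with $\mu$ equal to the squark mass, the leading terms in $n_f$ through four
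loops are
\begin{equation}
\frac{\cal F}{F_0}=1+3\,\frac{\alpha_s}{\pi}
+\Big(\frac{\pi^2}{18}-\frac{7}{24}\Big)n_f\Big(\frac{\alpha_s}{\pi}\Big)^2
+\Big(\frac{25}{48}-\frac{7\pi^2}{324}\Big)n_f^2\Big(\frac{\alpha_s}{\pi}\Big)^3+\cdots
\end{equation}
The three--loop coefficient is $+0.257\,n_f$ for a small splitting and $-0.129\,n_f$
for a large one, so it changes sign with the mass ratio.

Finally, the singularity of eq.~(\ref{borel}) nearest to the origin is the
pole--mass renormalon at $u=\frac12$. There
$\hat w\simeq-4(\partial_{m_1}+\partial_{m_2})F_0/(1-2u)$, with $m_1=\sqrt x$ and
$m_2=\sqrt y$. This pole is absent from eq.~(\ref{deg}), because
$F_0\simeq\frac43(m_1-m_2)^2$ is unchanged by a common shift of the two masses.

\section{Summary}

The SUSY--QCD corrections to the $\rho$ parameter have been extended beyond two loops
in two directions. For unbroken SUSY, eq.~(\ref{master}) holds to all orders and gives
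the complete three--loop correction, eqs.~(\ref{three}) and (\ref{os}). For arbitrary
squark masses and stop mixing, eq.~(\ref{borel}) gives the gluonic terms with the
highest power of $n_f$ at every order, and eq.~(\ref{F2}) is the explicit three--loop
term.

The first result is complete but refers to a spectrum which is not realized in
Nature. The second applies to realistic spectra but covers one gauge--invariant class
of diagrams. For broken SUSY, the three--loop terms without light quark loops and
those with gluinos have not been computed here. A future calculation of the full
correction will have to reproduce both results.

\begin{thebibliography}{99}

\bibitem{FJJ} I.~Jack, D.R.T.~Jones and C.G.~North, hep-ph/9603386;
P.M.~Ferreira, I.~Jack and D.R.T.~Jones, hep-ph/9605440, eqs.~(7)--(9).

\bibitem{BM} R.~Barbieri and L.~Maiani, Nucl. Phys. B224 (1983) 32;
M.~Drees and K.~Hagiwara, Phys. Rev. D42 (1990) 1709.

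\bibitem{DGH} A.~Djouadi, P.~Gambino, S.~Heinemeyer, W.~Hollik, C.~J\"unger and
G.~Weiglein, Phys. Rev. Lett. 78 (1997) 3626 [hep-ph/9612363];
Phys. Rev. D57 (1998) 4179 [hep-ph/9710438].

\bibitem{talk} A.~Djouadi, {\it QCD Corrections in Supersymmetric Theories},
talk at QCD 97, Montpellier, preprint PM 97--33.

\bibitem{yuk} J.~Haestier, S.~Heinemeyer, D.~St\"ockinger and G.~Weiglein,
JHEP 12 (2005) 027; T.N.~Dao, M.~Gabelmann and M.~M\"uhlleitner,
Eur. Phys. J. C83 (2023) 1079.

\bibitem{SM3} L.~Avdeev, J.~Fleischer, S.~Mikhailov and O.~Tarasov,
Phys. Lett. B336 (1994) 560 [E: B349 (1995) 597];
K.G.~Chetyrkin, J.H.~K\"uhn and M.~Steinhauser, Phys. Lett. B351 (1995) 331;
M.~Faisst, J.H.~K\"uhn, T.~Seidensticker and O.~Veretin, Nucl. Phys. B665 (2003) 649.

\bibitem{SM4} Y.~Schr\"oder and M.~Steinhauser, Phys. Lett. B622 (2005) 124;
K.G.~Chetyrkin et al., Phys. Rev. Lett. 97 (2006) 102003;
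R.~Boughezal and M.~Czakon, Nucl. Phys. B755 (2006) 221.

\bibitem{recent} T.~Pati, N.~Rana and A.~Vicini, arXiv:2604.18516;
A.~Maier and P.~Marquard, arXiv:2610.08282.

\bibitem{BCEN} A.~Brignole, J.A.~Casas, J.R.~Espinosa and I.~Navarro, hep-ph/0301121.

\bibitem{HKW} J.J.~Heckman, P.~Kumar, C.~Vafa and B.~Wecht, JHEP 01 (2012) 156;
J.J.~Heckman, P.~Kumar and B.~Wecht, {\it S and T for SCFTs}, arXiv:1212.2979.

\bibitem{largeN} {\it Effects of new physics to the $\rho$--parameter in the
supersymmetric standard model}, hep-ph/9309233.

\bibitem{LET} M.A.~Shifman, A.I.~Vainshtein, M.B.~Voloshin and V.I.~Zakharov,
Sov. J. Nucl. Phys. 30 (1979) 711; K.G.~Chetyrkin, B.A.~Kniehl and M.~Steinhauser,
Nucl. Phys. B510 (1998) 61.

\bibitem{GR} G.F.~Giudice and R.~Rattazzi, Nucl. Phys. B511 (1998) 25.

\bibitem{chain} M.~Neubert, Phys. Rev. D51 (1995) 5924;
M.~Beneke, Phys. Rept. 317 (1999) 1.

\bibitem{SV} B.H.~Smith and M.B.~Voloshin, Phys. Rev. D51 (1995) 5251.

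\bibitem{GN} S.~Groot Nibbelink and T.S.~Nyawelo, hep-th/0511004.

\bibitem{MK} S.P.~Martin, arXiv:2408.04589, eqs.~(2.25) and (2.26).

\bibitem{MV} S.P.~Martin, Phys. Rev. D65 (2002) 116003.

\bibitem{N2} M.T.~Grisaru and W.~Siegel, Nucl. Phys. B201 (1982) 292;
N.~Seiberg, Phys. Lett. B206 (1988) 75.

\bibitem{DSZ} R.-J.~Zhang, Phys. Lett. B447 (1999) 89;
G.~Degrassi, P.~Slavich and F.~Zwirner, Nucl. Phys. B611 (2001) 403.

\bibitem{pole} S.P.~Martin, Phys. Rev. D71 (2005) 116004 [hep-ph/0502168].

\end{thebibliography}

\end{document}
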